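# Nonvanishing of Symmetric Fourth Power $L$-Functions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The symmetric square $L$-functions of modular forms are nonzero at $s=\frac12$ for a positive proportion of the forms. This was proved under the Generalized Riemann Hypothesis (GRH) by Iwaniec–Luo–Sarnak [ILS], and unconditionally by Blomer [Bl], Khan [Kh] and Balkanova–Frolenkov [BF]. For the symmetric cube, Hoffstein–Jung–Lee [HJL] and Huang–Södergren [HS] obtain infinitely many nonzero central values. For the symmetric fourth power we know of no family of non-CM forms in which either statement has been established, even under GRH. In this paper we assume GRH and obtain a positive proportion.

Katz–Sarnak [KS] predict that the zeros of such $L$-functions near $\frac12$ have the symplectic density. To deduce nonvanishing one needs this for test functions whose Fourier support extends beyond $[-\frac25,\frac25]$. The theorems of Güloğlu [Gu] and Ricotta–Royer [RR] on $\mathrm{sym}^r$ stay within $(-2/r^2,2/r^2)$, which for $r=4$ is $(-\frac18,\frac18)$. We reach $(-\frac34,\frac34)$ in the following family.

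Fix an even weight $k\ge4$. Throughout, $q>1$ is an integer with $q\equiv1\pmod 4$, and $\chi_q=(\frac{\cdot}{q})$. Let $\rho_q$ be the Weil representation of $SL_2(\mathbf Z)$ on $\mathbf C[\mathbf Z/q]$:
$$\rho_q\begin{pmatrix}1&1\\0&1\end{pmatrix}\mathbf e_x=e\Big(\frac{x^2}q\Big)\mathbf e_x,\qquad \rho_q\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mathbf e_x=\frac1{\sqrt q}\sum_{y\,(q)}e\Big(\frac{-2xy}q\Big)\mathbf e_y .\tag1$$
A cusp form $F=\sum F_x\mathbf e_x\in S_k(\rho_q)$ has components
$$F_x(z)=\sum_{m\equiv x^2\,(q)}a_F(m,x)\,m^{(k-1)/2}e(mz/q).\tag2$$
These lie in $S_k(\Gamma(q))$, which is spanned by the functions $g(dz/q)$, where $g$ is a newform of level dividing $q^2/d$ with character $\chi_g$ modulo $q$. Grouping the $g$ which are twists of a given $f$ splits this space orthogonally into $SL_2(\mathbf Z)$-stable subspaces. Hence $S_k(\rho_q)=\bigoplus_f S_k(\rho_q)_f$.

The family $\mathcal F_q$ consists of one $f$ for each nonzero summand, and $\mathcal F_q^*$ is the subset of non-CM forms. For prime $q$, $\mathcal F_q$ is the set of newforms of level $q$ and character $\chi_q$, up to complex conjugation [BB]. The harmonic weight of $f$ is
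$$\omega_f=\gamma_q\sum_F|a_F(1,1)|^2,\qquad \gamma_q=2\Gamma(k-1)(q/4\pi)^{k-1},\tag3$$
where $F$ runs over an orthonormal basis of $S_k(\rho_q)_f$.

We write $\mathrm{sym}^{2j}f$ for the self-dual symmetric power, that is, the usual one twisted by $\bar\chi_f^{\,j}$. It is unchanged when $f$ is twisted, and it is cuspidal automorphic for non-CM $f$ ([GJ], [Ki], [NT]). For $(n,q)=1$ put $A_f(n)=\bar\chi_f(n)\lambda_f(n^2)$. If $\beta_p$ is the ratio of the Satake parameters at $p\nmid q$, the $p$-th coefficient of $L(s,\mathrm{sym}^{2j}f)$ is
$$A_f(p^j)=\beta_p^{j}+\beta_p^{j-1}+\dots+\beta_p^{-j}.\tag4$$

Fix a smooth $W\ge0$, supported in $[1,2]$ and not identically zero, and set
$$\mathbf E_Q[X_f]=\sum_{q}W(q/Q)\sum_{f\in\mathcal F_q^*}\omega_fX_f .\tag5$$
For squarefree $q$ the conductor of $\mathrm{sym}^4f$ is $q^2$. So for an even Schwartz function $\phi$ we define
$$D(f,\phi)=\sum_\gamma\phi\Big(\frac{\gamma\log Q^2}{2\pi}\Big),\tag6$$
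where $\frac12+i\gamma$ runs over the nontrivial zeros of $L(s,\mathrm{sym}^4f)$. Our Fourier transform is $\hat\phi(\xi)=\int\phi(x)e(-x\xi)dx$.

**Theorem 1**: Assume GRH. If $\hat\phi$ is supported in $(-\frac34,\frac34)$, then
$$\lim_{Q\to\infty}\frac{\mathbf E_Q[D(f,\phi)]}{\mathbf E_Q[1]}=\int_{-\infty}^\infty\phi(x)\Big(1-\frac{\sin2\pi x}{2\pi x}\Big)dx .$$

**Corollary 2**: Assume GRH.

(a) We have
$$\liminf_{Q\to\infty}\frac{\mathbf E_Q[\mathbf 1_{L(1/2,\,\mathrm{sym}^4f)\ne0}]}{\mathbf E_Q[1]}\ge\frac7{12}.$$

(b) There are $O(Q^2)$ pairs $(q,f)$ with $Q<q<2Q$, $q$ squarefree and $f\in\mathcal F_q^*$. For large $Q$, $\gg Q^2$ of them satisfy $L(\frac12,\mathrm{sym}^4f)\neq0$.

**Remarks**:

(A). We use GRH for Dirichlet $L$-functions, for $\mathrm{sym}^{2j}f$ with $j\le4$, and for twisted symmetric squares of holomorphic and Maass cusp forms. The Ramanujan and Selberg conjectures for Maass forms are not assumed.

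(B). The number $\frac7{12}$ refers to harmonic weights. The unweighted proportion in (b) is positive but is not computed. Our method says nothing about forms of level one.

Both results follow from an estimate for sums over primes.

**Theorem 3**: Assume GRH. Let $V$ be real, smooth and supported in $[1,2]$. For $Q\ge2$ and $1\le P\le Q^{3/2}$,
$$\mathbf E_Q\Big[\sum_{p\nmid 2q}A_f(p^2)V(p/P)\log p\Big]\ll Q^\epsilon\big(PQ^{1/4}+(PQ)^{2/3}\big),\tag7$$
uniformly for $V$ in a bounded subset of $C^\infty$. Moreover the CM forms have total weight
$$C(Q):=\sum_qW(q/Q)\sum_{f\in\mathcal F_q\setminus\mathcal F_q^*}\omega_f\ll Q^{1/2+\epsilon}.\tag8$$

**Remarks**:

(A). GRH for each $f$ separately gives $Q^{1+\epsilon}P^{1/2}$ in (7). We improve on this by Poisson summation in $q$, which is possible because the Kloosterman sums of $\rho_q$ are, up to an archimedean factor, periodic in $q$. The result is a sum of Kuznetsov formulas of levels up to about $H=P^2/Q^2$, and we apply GRH to the forms occurring there.

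(B). Dihedral forms on both sides have $L$-functions with poles, and the trivial bounds for their contributions exceed (7). We do not evaluate these terms. On one side they depend only on $Q$, and on the other only on $H$. Comparing different scales then forces them to cancel to the required accuracy (Section 3.5).

(C). Real nebentypus was used to lower the conductor of a symmetric power in [Bl]. Passing to a family of smaller level and applying GRH there is an idea of Baluyot–Chandee–Li [BCL], who use a different transformation. Sums related to (13) below occur in Zagier [Za], and dihedral terms in the Kuznetsov formula were studied by Venkatesh [Ve]. The use of the explicit formula and of positivity in Section 4 is as in [ILS].

## 2 The family $\mathcal F_q$

### 2.1 Preliminaries

Let $q^\flat$ denote the largest powerful divisor of $q$.

**Proposition 1**. Let $f\in\mathcal F_q$ and $F\in S_k(\rho_q)_f$.

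(A). If $(x,q)=1$ and $m\equiv x^2\pmod q$, then
$$a_F(m,x)=\chi_q(x)\bar\chi_f(x)\lambda_f(m)\,a_F(1,1).\tag9$$

(B). The conductor of $\mathrm{sym}^4f$ is $q^2(q^\flat)^{O(1)}$. If $f$ is not CM, the root number is $+1$.

**Proof.** If a twist of $f$ by $\psi$ also occurs on $\Gamma(q)$, then $\psi$ is unramified outside $q$ and $\psi^2$ is defined modulo $q$. Since $q$ is odd, so is $\psi$. Hence (9) holds for $x=1$, which means that
$$F_1(qz)=\frac{a_F(1,1)}{\varphi(q)}\sum_{\psi\,(q)}\ \sum_m\psi(m)\lambda_f(m)m^{(k-1)/2}e(mz).$$
The inner series has character $\chi_f\psi^2$. Now apply a matrix $\gamma\equiv\mathrm{diag}(x,\bar x)$ modulo a high power of $q$. Since $\rho_q(\gamma)\mathbf e_y=\chi_q(x)\mathbf e_{\bar xy}$ (see [BS, §2]), we get (9).

Let $\ell\,\|\,q$ be prime and $F\ne0$. Under $SL_2(\mathbf F_\ell)$, the span of the $F_x$ is a sum of constituents of Weil representations, of dimension $(\ell\pm1)/2$. The irreducible representations of $GL_2(\mathbf F_\ell)$ containing these are the principal series of a pair $(\theta_1,\theta_2)$ and the cuspidal representations of a pair $(\theta,\theta^\ell)$, where in each case the ratio of the two characters has order two.

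Thus, up to a twist, $f$ has depth zero at $\ell$, and inertia acts by two characters whose ratio $\eta$ has order two. On $\mathrm{sym}^4$ it acts by $\eta^2,\eta,1,\eta^{-1},\eta^{-2}$, so the conductor exponent is $2$. At the other primes dividing $q$ the exponent is $O(v_\ell(q))$.

Finally, $L(s,\pi\times\tilde\pi)$ has root number $+1$ for cuspidal $\pi$ (see [BH]). Take $\pi=f$ and then $\pi=\mathrm{sym}^2f$. These products are $\zeta(s)L(s,\mathrm{sym}^2f)$ and $\zeta(s)L(s,\mathrm{sym}^2f)L(s,\mathrm{sym}^4f)$. □

We use GRH in the following standard form (compare [IK, Ch. 5]). Let $\Pi$ be one of:

- $\mathrm{sym}^{2j}f$ with $j\le4$;
- a Dirichlet twist of the symmetric square of a holomorphic or Maass newform;
- a Dirichlet character, or $\psi|\cdot|^{it}$ with $\psi$ nonprincipal.

Let $C$ be its analytic conductor and $\delta_\Pi$ the order of the pole at $s=1$.

**Proposition 2**. For smooth $G$ supported in $[1,2]$, $P\geq 1$ and any integer $b\ge1$,
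$$\sum_{p\nmid b}a_\Pi(p)G(p/P)\log p=\delta_\Pi P\,\hat G(0)+O\Big(P^{1/2}(bCP)^\epsilon\max_{j\le3}\|G^{(j)}\|_\infty\Big).\tag{10}$$

**Proof.** Move the Mellin integral of $L'/L$ to $\Re s=\frac12+\epsilon$. The only possible pole is at $s=1$. The Satake parameters of $\Pi$ are at most $p^{1/2}$, so the ramified primes and those dividing $b$ fit into the error term. Prime powers need comment only for Maass forms. There $a_\Pi(p^\nu)\ll(1+|a_\Pi(p)|^2)p^{(\nu-2)/2}$ for the power sums with $\nu\ge2$, and $\sum_{p\le x}|a_\Pi(p)|^2\ll x(xC)^\epsilon$ by [Li]. □

For $\Pi=\mathrm{sym}^4f$ we have $\delta_\Pi=1$ if $f$ is CM and $\delta_\Pi=0$ otherwise.

### 2.2 The Petersson formula

Summing over an orthonormal basis of $S_k(\rho_q)$, put
$$\Delta_q(n)=\gamma_q\sum_F\overline{a_F(1,1)}\,a_F(n^2,n).\tag{11}$$
By (9),
$$\Delta_q(n)=\chi_q(n)\sum_{f\in\mathcal F_q}\omega_fA_f(n)\qquad\text{if }(n,q)=1.\tag{12}$$
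Write $q=1-4j$ and $\mathcal J(y)=e^{iy}J_{k-1}(y)$, and let
$$K(j,n;r)=\sideset{}{^*}\sum_{a\,(r)}\ \sum_{u,v\,(r)}e\Big(\frac{a(u^2+uv+jv^2+v)-nv}r\Big).\tag{13}$$

**Proposition 3**. For all $n\ge1$,
$$\Delta_q(n)=\delta_{n,1}+4\pi i^k\,\Re\sum_{r\ge1}\frac{K(j,n;r)}{r^2\sqrt q}\,\mathcal J\Big(\frac{4\pi n}{qr}\Big),\tag{14}$$
$$\Delta_q(n)=\delta_{n,1}+O(n^{1/2+\epsilon}q^{-1+\epsilon}).\tag{15}$$

**Proof.** Consider the Poincaré series $\sum\rho_q(\gamma)^{-1}(e(z/q)\mathbf e_1)|_k\gamma$, summed over $SL_2(\mathbf Z)$ modulo translations. By unfolding it equals $\gamma_q\sum_F\overline{a_F(1,1)}F$. The usual computation of its coefficients [Br, §1.2] gives
$$\Delta_q(n)=\delta_{n,1}+2\pi i^k\sum_{\pm}\sum_{r\ge1}\frac1rJ_{k-1}\Big(\frac{4\pi n}{qr}\Big)\sideset{}{^*}\sum_{d\,(r)}\overline{\langle\rho_q(\gamma)\mathbf e_{\pm n},\mathbf e_1\rangle}\,e\Big(\frac{a+dn^2}{qr}\Big),$$
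where $\gamma=\left(\begin{smallmatrix}a&*\\r&d\end{smallmatrix}\right)$.

Let $\mathsf n(u,v)=u^2+uv+jv^2$. The vector $\xi=(1,-2)/q$ pairs with $(u,v)$ to give $v$. It generates the discriminant group, and $\mathsf n(\xi)=-1/q$. So $\rho_q$ is the Weil representation of $(\mathbf Z^2,-\mathsf n)$, and Shintani's formula [Br, Prop. 1.1] reads
$$\overline{\langle\rho_q(\gamma)\mathbf e_{n},\mathbf e_1\rangle}=\frac1{r\sqrt q}\,e\Big(\frac{2n-a-dn^2}{qr}\Big)\sum_{u,v\,(r)}e\Big(\frac{a(\mathsf n(u,v)+v)-nv}r\Big).$$
Since $K(j,-n;r)=\overline{K(j,n;r)}$, this proves (14).

Write $r=r_1r_2$ with $(r_1,2q)=1$ and $r_2\mid(2q)^\infty$, and factor $K$ accordingly. Completing the square turns the factor modulo $r_1$ into $r_1$ times a root of unity times a Kloosterman sum with one argument prime to $r_1$. By Weil's bound it is at most $\tau(r_1)r_1^{3/2}$. Modulo $r_2$ the Gauss sum over $u,v$ is at most $r_2(q,r_2)^{1/2}$. Hence $|K|\le r^2\tau(r_1)r_1^{-1/2}r_2^{1/2}$, and (15) follows from $\mathcal J(y)\ll y^{1/2+\epsilon}$. □

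## 3 Summation over $q$

### 3.1 Preliminaries

Let $N=N_1N_2$ with $(N_1,N_2)=1$, and let $\chi_i$ be a character modulo $N_i$. Let $g$ be smooth on $(0,\infty)$ and zero for large $x$, with $g^{(j)}(x)\ll x^{3-j}$ for $j\le3$. For $m\ne0$ put
$$\mathcal K(m,g)=\sum_{\substack{N_2\mid c\\(c,N_1)=1}}\frac{\chi_1(c)}{c\sqrt{N_1}}\,g\Big(\frac{4\pi\sqrt{|m|}}{c\sqrt{N_1}}\Big)\sideset{}{^*}\sum_{d\,(c)}\chi_2(d)\,e\Big(\frac{\overline{N_1}m\bar d+d}c\Big).\tag{16}$$
Up to a constant of modulus one, these are the Kloosterman sums for the cusps $\infty$ and $1/N_2$ of $\Gamma_0(N)$ with character $\overline{\chi_1\chi_2}$. (See [KY, §2], whose computation applies to either parity.) The Kuznetsov formula [Dr, Lemma 4.5] states that
$$\mathcal K(m,g)=\int g^*(\varpi)\,\overline{b_\varpi(|m|)}\,b'_\varpi\,d\varpi .\tag{17}$$

Here $\varpi$ runs over orthonormal bases of holomorphic forms, Maass forms and Eisenstein series. We choose them to be eigenfunctions of the $T_p$, $p\nmid N$, with eigenvalues $\lambda_\varpi(p)$. The number $b_\varpi(m)$ is the $m$-th coefficient at $\infty$, and $b'_\varpi$ is the coefficient of index $\operatorname{sgn}m$ at $1/N_2$. Both include the archimedean normalizations of [Dr, Prop. 4.7]. In particular $b_\varpi(Mp^2)=b_\varpi(M)\lambda_\varpi(p^2)$ for $p\nmid MN$.

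The spectral parameter $t=t_\varpi$ is real, or imaginary with $|t|\le\frac14$, or given by $2it=l-1$ for holomorphic weight $l$. The transform $g^*(\varpi)$ is a bounded multiple of $\int g(x)\mathcal B_t(x)\,dx/x$. By the classical integrals for Bessel functions, for $m>0$ the kernel $\mathcal B_t$ is one of
$$\int_0^\infty\cos(x\cosh v)\cos(2tv)\,dv,\quad\int_0^\infty\sin(x\cosh v)\cos(2tv)\,dv,\quad\int_0^\pi\cos((l-1)v-x\sin v)\,dv.\tag{18}$$
For $m<0$ it is $\int_0^\infty\cos(x\sinh v)\cos(2tv)\,dv$.

The spectral large sieve [Dr, Prop. 4.7] gives, for $T\ge1$,
$$\int_{|t_\varpi|\le T}\big(|b_\varpi(1)|^2+|b'_\varpi|^2\big)\,d\varpi\ll T^2 .\tag{19}$$

For the Eisenstein series we use the basis of [Yo, §§4, 8, 9]. Each element belongs to a pair of primitive characters $\xi_1,\xi_2$ whose product induces the nebentypus and whose conductors have product $N_0\mid N$. Its eigenvalues are $\xi_1(p)p^{it}+\xi_2(p)p^{-it}$. Each pair has at most $\tau(N)$ basis elements, and
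$$b_\varpi(m)\ll N_0^{-1/2}(mN(1+|t|))^\epsilon,\qquad b'_\varpi\ll N^{-1/2}(N(1+|t|))^\epsilon .\tag{20}$$
Indeed, the normalized new series has first coefficient $\ll N^{-1/2+\epsilon}/|L(1+2it,\xi_1\bar\xi_2)|$. Dilation by $d\mid N/N_0$ multiplies coefficients by $\sqrt d$, and orthonormalizing the dilates costs $N^\epsilon$. The Atkin–Lehner operator carries the space of one pair unitarily onto that of another, which gives the bound for $b'_\varpi$.

**Proposition 4**. Let $h_1$ be a squarefree divisor of $N$ with $(h_1,N/h_1)=1$, and suppose that $\chi_1\chi_2$ is ramified at each prime of $h_1$. If $h_1^2\mid M\mid N^\infty$, then
$$\int_{|t_\varpi|\le T}|b_\varpi(M)b'_\varpi|\,d\varpi\ll T^2\sqrt M/h_1 .\tag{21}$$

**Proof.** For a prime $\ell\mid N$, let $U_\ell$ be the operator which replaces $b(m)$ by $b(\ell m)$. It acts on each spectral eigenspace. It is $\ell^{-1/2}$ times a sum of $\ell$ translates, so its norm is at most $\sqrt\ell$. If $\ell\mid h_1$, every newform that occurs (cuspidal or not) has level divisible by $\ell$ and $|\lambda(\ell)|=1$, so $U_\ell$ is unitary. Hence on each eigenspace the functional $b(M)$ has norm at most $\sqrt M/h_1$ times that of $b(1)$. Now use (19) and Cauchy's inequality. □

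### 3.2 The dual sums

Let $n>1$. In (13) the variable $j$ appears only through $e(av^2j/r)$. For a smooth compactly supported $G$, Poisson summation gives
$$\sum_jG(1-4j)\,e\Big(\frac{av^2j}r\Big)=\frac14\sum_{h\equiv-av^2\,(r)}e\Big(\frac{-h}{4r}\Big)\int G(y)\,e\Big(\frac{hy}{4r}\Big)dy .$$
Accordingly we define
$$B(h,n;r)=e\Big(\frac{-h}{4r}\Big)\sum_{\substack{a,u,v\,(r),\ (a,r)=1\\av^2\equiv-h\,(r)}}e\Big(\frac{a(u^2+uv+v)-nv}r\Big),\tag{22}$$
$$\Psi(z)=\int W(w)\mathcal J\Big(\frac{4\pi z}w\Big)\frac{dw}{\sqrt w},\qquad\Phi_\pm(x,\nu)=\sqrt x\int W\Big(\frac w\nu\Big)\mathcal J\Big(\frac xw\Big)e^{\pm ixw/8}\frac{dw}{\sqrt w}.\tag{23}$$
Substitute $y=Qw$ when $h=0$, and $y=w\sqrt{n/|h|}$ otherwise. Then (14) becomes
$$\sum_qW(q/Q)\Delta_q(n)=\pi i^k\,\Re\Big(\sqrt Q\,\Sigma_0(n)+\frac1{2\sqrt\pi}\sum_{h\ne0}\Sigma_h(n)\Big),\tag{24}$$
where
$$\Sigma_0(n)=\sum_r\frac{B(0,n;r)}{r^2}\Psi\Big(\frac n{Qr}\Big),\qquad\Sigma_h(n)=\frac1{\sqrt{|h|}}\sum_r\frac{B(h,n;r)}{r^{3/2}}\,\Phi_{\operatorname{sgn}h}\Big(\frac{4\pi\sqrt{|h|n}}r,\,Q\sqrt{\frac{|h|}n}\Big).$$
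The sums converge absolutely, by (28) below and the Appendix.

We now evaluate $B$. Write $r=2^\mu r'$ with $r'$ odd, and let $\beta r'\equiv1\pmod{2^{\mu+2}}$. Put $\varepsilon_{r'}=1$ or $i$ according as $r'\equiv1$ or $3\pmod4$. The Gauss sum over $u$ modulo $r'$ produces the phase $e(\overline{2^{\mu+2}}h/r')$, which combines with $e(-h/4r)$ to give $e(-\beta h/2^{\mu+2})$. Thus
$$B=\varepsilon_{r'}\Big(\frac{2^\mu}{r'}\Big)\sqrt{r'}\,B'B'',\qquad B'=\sum_{av^2\equiv-h\,(r')}\Big(\frac a{r'}\Big)e\Big(\frac{\overline{2^\mu}(a-n)v}{r'}\Big),\tag{25}$$
$$B''=e\Big(\frac{-\beta h}{2^{\mu+2}}\Big)\sum_{\substack{a,u,v\,(2^\mu),\ (a,2^\mu)=1\\av^2\equiv-h\,(2^\mu)}}e\Big(\frac{\beta(a(u^2+uv+v)-nv)}{2^\mu}\Big).$$

*The odd part.* The sum $B'$ factors over the prime powers $\ell^\sigma\,\|\,r'$, and there are three cases.

- If $\ell\nmid h$, then $a=-h\bar v^2$, and the factor is $(\frac{-h}{\ell^\sigma})$ times a Kloosterman sum.
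- If $\ell\mid h$ and $\ell^\sigma\nmid h$, then $\ell^\kappa\,\|\,v$ with $0<2\kappa<\sigma$. Shifting $a$ by multiples of $\ell^{\sigma-2\kappa}$ shows that the factor vanishes.
- If $\ell^\sigma\mid h$, the sum over $v$ forces $a\equiv n\pmod{\ell^{[\sigma/2]}}$. The factor is $0$ for $\sigma=1$ and $\ell^\sigma(\frac n{\ell^\sigma})$ for $\sigma\ge2$.

Hence $B'=0$ unless $r'=sc$, where $s\mid h$ is powerful and $(c,h)=1$. In that case
$$B'=s\Big(\frac ns\Big)\Big(\frac{-h}c\Big)S\big(hn\,\overline{(2^\mu s)}^{\,2},1;c\big).\tag{26}$$

*The even part.* Let $\mu\ge8$. The sum over $u$ vanishes unless $v=2w$. It is then $\mathcal G(\beta a)e(-\beta aw^2/2^\mu)$, where $\mathcal G(b)=(1+i^b)(\frac2{|b|})^\mu2^{\mu/2}$ has period $8$. So
$$B''=e\Big(\frac{-\beta h}{2^{\mu+2}}\Big)\sum_{w\,(2^{\mu-1})}\ \sideset{}{^*}\sum_{4aw^2\equiv-h\,(2^\mu)}\mathcal G(\beta a)\,e\Big(\frac{\beta(a(2w-w^2)-2nw)}{2^\mu}\Big).$$
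Let $2^\kappa=(w,2^{\mu-1})$ and $m=\max(3,\mu-2\kappa-2)$. Shifting $a$ by multiples of $2^m$ shows that the inner sum vanishes unless $2^\mu\mid2^m(2w-w^2)$. This leaves two possibilities.

(i) $2^{\mu-4}\mid w$. Then $2^\mu\mid w^2$ and $2^\mu\mid h$, and $2^{-3\mu/2}B''$ is a bounded function of $r'$ and $n$ modulo $8$.

(ii) $w=2w'$ with $w'\equiv1\pmod4$. Then $h=16h'$ with $h'$ odd, and $a\equiv-h'\bar w'^{\,2}\pmod{2^{\mu-4}}$. This gives
$$B''=16\,\mathcal G(-\beta h')\sum_{\substack{w'\,(2^{\mu-2})\\w'\equiv1\,(4)}}e\Big(\frac{-\beta(h'\bar w'+nw')}{2^{\mu-2}}\Big).$$
By quadratic reciprocity, $\varepsilon_{r'}(1+i^{-r'h'})(\frac{-h'}c)=\eta\,(\frac c{|h'|})$. Here $\eta=(1-i)(\frac{-1}s)$ if $h'\equiv1\pmod 4$, and $\eta=1+i$ if $h'\equiv3\pmod4$. Combining this with (25) and (26), and putting $c'=r/4s$, we find
$$\frac{B(h,n;r)}{r^{3/2}}=\frac{4\eta}{c'}\Big(\frac ns\Big)\Big(\frac{c'}{|h'|}\Big)\sideset{}{^*}\sum_{\substack{d\,(c')\\d\equiv-sh'\,(4)}}e\Big(\frac{h'n\bar s^2\bar d+d}{c'}\Big).\tag{27}$$
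Here $c'$ runs over the multiples of $64$ prime to $h'$.

If $\mu\le7$, then $B''$ is a bounded function of $r'$ and $n$ modulo $2^9$. In every case
$$B(h,n;r)\ll r^{3/2}.\tag{28}$$

For $h\ne0$ let $h_1$ be the product of the odd primes dividing $h$ exactly once. Let $h_2$ be the product of the primes whose squares divide $h$.

**Proposition 5**. For $h\ne0$, primes $p\nmid2h$ and $g$ as in (16),
$$\sum_r\frac{B(h,p^2;r)}{r^{3/2}}\,g\Big(\frac{4\pi p\sqrt{|h|}}r\Big)=\sum\alpha\,\psi(p)\sqrt{N_1}\,\mathcal K\big(\operatorname{sgn}(h)Mp^2,g\big).\tag{29}$$
The sum on the right is over $O(\tau(|h|))$ data $(\alpha,\psi,N_1,N_2,\chi_1,\chi_2,M)$ depending only on $h$. In each of them $\alpha\ll1$, $\psi$ is a character modulo $2^9$, $N\mid2^{16}h$, the hypotheses of Proposition 4 hold, and
$$N_1M\ll|h|\,h_1^2h_2^2.\tag{30}$$

**Proof.** Fix $s$, and let $s'$ be the least common multiple of $s$ and the odd primes dividing $h$. Then $h_1\mid s'/s$ and $s'/s\le h_1h_2$.

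Suppose first that $\mu\le7$ or that we are in case (i), and fix $\mu$. Expand $\varepsilon_{sc}(\frac{2^\mu}{sc})2^{-3\mu/2}B''$ in characters $\psi'(c)\psi(p)$ modulo $2^9$. By (25) and (26) we get terms of the required form with
$$N_1=2^{\mu+9}s',\quad N_2=1,\quad\chi_1=\psi'\cdot\Big(\frac{-h}\cdot\Big),\quad M=\frac{N_1|h|}{(2^\mu s)^2}.$$
In case (ii), detect the congruence in (27) by characters $\chi_2$ modulo $4$, and take
$$N_1=s',\quad N_2=64,\quad\chi_1=\Big(\frac\cdot{|h'|}\Big),\quad M=\frac{s'|h'|}{s^2}.$$
The stated properties can be read off from these formulas. □

For the rest of this section fix $Z\ge2$, and let
$$2\le Q\le Z,\qquad1\le P\le Q^{3/2},\qquad H=P^2/Q^2 .$$
We study
$$S(P,Q)=\sum_{p>2}V(p/P)\log p\sum_qW(q/Q)\Delta_q(p^2)=S_0+S_1,\tag{31}$$
where $S_0$ comes from $h=0$ in (24) and $S_1$ from $h\ne0$.

### 3.3 When $h=0$

For $h=0$ case (ii) does not arise. When $\mu\le7$, the condition $2^\mu\mid v^2$ shows that $B''$ depends on $n$ only modulo $8$. Since $p^2\equiv1\pmod8$, we obtain
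$$\Sigma_0(p^2)=\sum_{\mu\ge0}\ \sum_{(s,2p)=1}\frac{b_\mu(s)}{\sqrt{2^\mu s}}\,\Psi\Big(\frac Y{2^\mu s}\Big),\qquad Y=\frac{p^2}Q .$$
Here $s$ is powerful, and the $b_\mu$ are uniformly bounded, of period $2^9$ and independent of $p$. Including the $s$ divisible by $p$ costs $O(1/p)$.

Writing $s=a^2b^3$ with $b$ squarefree gives
$$\sum_{s\le x}b_\mu(s)=c_\mu x^{1/2}+O(x^{1/3})$$
for all $x>0$, with $c_\mu\ll1$. By Proposition 6(C) of the Appendix and partial summation, the sum over $s$ in $\Sigma_0(p^2)$ equals
$$2^{-\mu/2}\Big(\frac{c_\mu}2\int_0^\infty\Psi(z)\frac{dz}z+O\big((2^\mu/Y)^{1/6}\big)\Big).$$
So $\Sigma_0(p^2)$ is a constant plus $O(Y^{-1/6})$. Summing over $p$ with (10), we get a constant $c_*$, depending only on $k$ and $W$, such that
$$S_0=c_*\hat V(0)P\sqrt Q+O\big((PQ)^{2/3}\big).\tag{32}$$

### 3.4 When $h\neq0$

We show that there is a function $R(H)\ll Z^\epsilon H$ such that
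$$S_1=P\,R(H)+O\big(Z^\epsilon(HP^{1/2}+P)\big).\tag{33}$$
The essential point is that, for fixed $V$, $W$ and $Z$, the function $R$ depends on $P$ and $Q$ only through $H$.

First consider the pairs with $p\mid h$. For these $|h|\ge P$ and $\nu=Q\sqrt{|h|}/p\gg Q^{1/4}$. If $\nu\le8$, then $Q$, $p$ and $h$ are all bounded, and the contribution is $O(1)$. Otherwise (28) and Proposition 6(B), with $x\nu=4\pi Q|h|/r$, give
$$\Sigma_h(p^2)\ll Q|h|^{1/2}(H/|h|)^3.$$
These pairs therefore contribute $\ll Z^\epsilon QH^3P^{-3/2}\le Z^\epsilon HP^{1/2}$.

For $p\nmid h$, the first argument of $\Phi$ in $\Sigma_h(p^2)$ is at most $X_0=100Z^2|h|$. So we may replace $\Phi(x,\nu)$ by the function $g_\nu(x)$ of the Appendix, which is cut off smoothly beyond $X_0$. Note that
$$\nu=\frac{\nu_0}{p/P},\qquad\nu_0=\sqrt{|h|/H}.$$
Apply (29) and (17). Each datum contributes
$$\alpha\sqrt{\frac{N_1}{|h|}}\int\overline{b_\varpi(M)}\,b'_\varpi\sum_{p\nmid2h}\psi(p)\overline{\lambda_\varpi(p^2)}\,G_\varpi(p/P)\log p\ d\varpi,\qquad G_\varpi(y)=V(y)\,g^*_{\nu_0/y}(\varpi).\tag{34}$$
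The function $G_\varpi$ depends on $P$ and $Q$ only through $H$.

Call $\varpi$ *singular* if it is an Eisenstein series for which $\psi\bar\xi_1^{\,2}$ or $\psi\bar\xi_2^{\,2}$ is principal. For each $t$ there are $O(N^\epsilon)$ of these, and they have $N_0\ge h_1$. We estimate their sums over $p$ trivially. By (20) and Proposition 6(A), their total contribution is
$$\ll Z^\epsilon P\sum_{h\ne0}\frac{|h|^\epsilon}{\sqrt{|h|h_1}}\Big(1+\frac{|h|}H\Big)^{-5/2}\ll Z^\epsilon P,$$
because the odd part of $|h|/h_1$ is powerful.

For every other $\varpi$, Proposition 2 applies to the sum over $p$. (For an Eisenstein series we apply it to each of the three terms of $\lambda_\varpi(p^2)$.) It gives a main term $\delta P\hat G_\varpi(0)$, where $0\le\delta\le3$ depends only on $\varpi$ and $\psi$. We define $P\,R(H)$ to be the total contribution of these main terms to $S_1$.

By (21) and (30),
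$$\sqrt{\frac{N_1}{|h|}}\int_{|t_\varpi|\le T}|b_\varpi(M)b'_\varpi|\,d\varpi\ll h_2T^2 .$$
Also $\sum_{h\le x}h_2\le\sum_{b\le\sqrt x}x/b\ll x\log 2x$. Hence Proposition 6(A) gives
$$R(H)\ll Z^\epsilon\sum_{h\ne0}h_2|h|^\epsilon\Big(1+\frac{|h|}H\Big)^{-5/2}\ll Z^\epsilon H .$$
The error terms in (10) contribute at most $P^{1/2}$ times the same bound. This proves (33).

### 3.5 Proof of Theorem 3

Let $S^*$ be the left side of (7). By (15), the terms of (31) with $p\mid q$ contribute $O(Z^\epsilon P)$. To the others we apply (12), and for the CM forms also (10). This gives
$$S(P,Q)=S^*+\hat V(0)P\,C(Q)+O\big(Z^\epsilon(P^{1/2}C(Q)+P)\big).$$
Put $E(Q)=\hat V(0)(C(Q)-c_*\sqrt Q)$. Comparing with (32) and (33), we obtain
$$S^*=P\big(R(H)-E(Q)\big)+O\Big(Z^\epsilon\big(P^{1/2}(H+C(Q))+P+(PQ)^{2/3}\big)\Big).\tag{35}$$

By (12) and (15) we have $\sum_f\omega_f\ll1$ for each $q$. Hence $C(Q)\ll Q$, and (10) gives the a priori bound $S^*\ll Z^\epsilon QP^{1/2}$. Insert these bounds in (35) with $P=Q\sqrt H$ and $Q/2\le H\le Q$, so that $P\asymp Q^{3/2}$. The result is
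$$R(H)-E(Q)\ll Z^\epsilon Q^{1/4}\qquad(2\le Q\le Z,\ \ Q/2\le H\le Q).\tag{36}$$
In particular $R(Q)-R(Q/2)\ll Z^\epsilon Q^{1/4}$. Since $R(H)\ll Z^\epsilon H$ for $H\le2$, summing dyadically and using (36) again gives
$$R(H)\ll Z^\epsilon H^{1/4},\qquad E(Q)\ll Z^\epsilon Q^{1/4}\qquad(H,Q\le Z).\tag{37}$$

Now take $Z=Q$. For a fixed $V$ with $\hat V(0)=1$, the second bound gives (8). For general $V$, insert (8) and (37) in (35). As $H\le Q$ and $HP^{1/2}\le PQ^{1/4}$, we get (7). This completes the proof of Theorem 3.

## 4 The zeros at and near $s=\frac12$

By (8) and (15),
$$\mathbf E_Q[1]=\tfrac14\hat W(0)Q+O(Q^{1/2+\epsilon}).\tag{38}$$
Let $\hat\phi$ be supported in $[-\sigma,\sigma]$ with $\sigma<\frac34$, and let $f\in\mathcal F_q^*$. We apply the explicit formula [IK, Thm. 5.12] to $L(s,\mathrm{sym}^4f)$. By Deligne's bound, the ramified primes and the powers $p^\nu$ with $\nu\ge3$ are negligible. At $p^2$ the coefficient is
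$$\sum_{|j|\le2}\beta_p^{2j}=1-A_f(p)+A_f(p^2)-A_f(p^3)+A_f(p^4).$$
The term $1$ contributes $-\frac12\phi(0)$ by the prime number theorem. For the other terms, GRH gives $\sum_{p\le x}A_f(p^j)(\log p)/p\ll\log\log Q$. Using Proposition 1(B) for the conductor, we get
$$D(f,\phi)=\hat\phi(0)-\frac{\phi(0)}2-\sum_{p\nmid2q}\frac{A_f(p^2)\log p}{\sqrt p\,\log Q}\,\hat\phi\Big(\frac{\log p}{2\log Q}\Big)+O\Big(\frac1{\sqrt{\log Q}}+\frac{\log q^\flat}{\log Q}\Big).\tag{39}$$

Since $\log q^\flat$ is bounded on average, the error term contributes $o(Q)$ to $\mathbf E_Q[D(f,\phi)]$. By a smooth partition of unity and (7), with $P\le Q^{2\sigma}$, the sum over $p$ contributes
$$\ll Q^{\sigma+1/4+\epsilon}+Q^{11/12+\epsilon}=o(Q).$$
For this support, $\hat\phi(0)-\frac12\phi(0)$ equals the integral in Theorem 1. This proves Theorem 1.

Now take $\phi=\hat w^2$, where $w$ is smooth, real, even and supported in $(-\frac38,\frac38)$, with $\int w=1$. Then $\phi\ge0$ and $\phi(0)=1$, and $\hat\phi(0)=\int w^2$ can be made arbitrarily close to $\frac43$. Under GRH the order of vanishing at $\frac12$ is at most $D(f,\phi)$. So its weighted mean is at most $\frac43-\frac12+o(1)=\frac56+o(1)$. The order is even by Proposition 1(B). Hence the weighted proportion of vanishing values is at most $\frac5{12}+o(1)$, which is part (a) of Corollary 2.

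For part (b) we bound the second moment of the weights. The weight $\omega_f$ is the maximum of $\gamma_q|a_F(1,1)|^2$ over unit vectors $F\in S_k(\rho_q)_f$. For such $F$ the Rankin–Selberg method gives
$$1=\frac\pi3\,\Gamma(k)\Big(\frac q{4\pi}\Big)^k\operatorname*{Res}_{s=1}\sum_{m,x}\frac{|a_F(m,x)|^2}{m^s}.$$
Keep only the $x$ prime to $q$ and use (9). The number of such $x$ with $x^2\equiv m$ is $\sum_{\psi^2=1}\psi(m)$, and for non-CM $f$ only the principal character gives a pole. Write $L_f$ for $L(1,\mathrm{sym}^2f)$ with the Euler factors at $q$ removed. We obtain
$$\omega_f\ll\frac1{\varphi(q)L_f}\qquad(f\in\mathcal F_q^*).\tag{40}$$

For every $f\in\mathcal F_q$ we have $L_f>0$, and GRH gives
$$\frac1{L_f}=\sum_{(m,q)=1}\frac{\mu_f(m)}me^{-m/q}+O(q^{-1/3}).$$
Here $\mu_f$ has the Euler factors $1-A_f(p)p^{-s}+A_f(p)p^{-2s}-p^{-3s}$. So $\mu_f(m)$ is either zero or $\pm A_f(n)$, where the sign and $n\mid m$ depend only on $m$, and $n=1$ only if $m$ is a cube. By (12) and (15), $\sum_f\omega_f/L_f\ll1$. Together with (40) this gives
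$$\sum_{Q<q<2Q}\ \sum_{f\in\mathcal F_q^*}\omega_f^2\ll1.\tag{41}$$

The non-squarefree $q$ carry a proportion $1-8/\pi^2+o(1)<\frac15$ of the total weight. By part (a), the forms with $q$ squarefree and $L(\frac12,\mathrm{sym}^4f)\ne0$ therefore have weight $\gg Q$. By (41) and Cauchy's inequality there are $\gg Q^2$ of them. On the other hand $|\mathcal F_q|\le\dim S_k(\rho_q)\ll q$. This completes the proof of Corollary 2.

## 5 Appendix. The Bessel transforms

Fix a smooth function $U$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $X_0\ge2$ put $g_\nu(x)=\Phi_\pm(x,\nu)U(x/X_0)$. Let $\Theta(T,\nu_0)$ be the supremum of
$$\Big|(\nu\partial_\nu)^j\int_0^\infty g_\nu(x)\mathcal B_t(x)\frac{dx}x\Big|$$
over $j\le3$, over $\nu_0/2\le\nu\le\nu_0$, and over the kernels of Section 3.1 for the sign $\pm$ with $T\le1+|t|<2T$.

**Proposition 6**.

(A). $\displaystyle\sum_{T=1,2,4,\dots}T^{2+\epsilon}\,\Theta(T,\nu_0)\ll X_0^\epsilon(1+\nu_0)^{-5}$.

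(B). If $\nu>8$, then $\Phi_\pm(x,\nu)\ll\nu^{-6}(x\nu)^{7/2}(1+x\nu)^{-10}$.

(C). $\Psi(z)$ and $z\Psi'(z)$ are $O(\min(z^3,z^{-1/2}))$.

**Proof.** By (23), the operator $\nu\partial_\nu$ merely replaces $W(w)$ by $-wW'(w)$. We do not use the sign of $W$, so we may take $j=0$.

Put $m(y)=\min(y^3,y^{-1/2})$. Since $k\ge4$, the standard expansions of $J_{k-1}$ give
$$\mathcal J(y)=\mathcal J_0(y)+e^{2iy}\mathcal J_1(y),\qquad(y\partial_y)^a\mathcal J_i(y)\ll_a m(y),$$
with $\mathcal J_1(y)=0$ for $y\le1$. Part (C) follows on integrating the second term by parts.

In $\Phi_\pm$ the two terms have phases $\pm xw/8$ and $x(2/w\pm w/8)$, where $\nu\le w\le2\nu$. The first has no stationary point. The second has logarithmic derivative $\gg x/\nu+x\nu$ in $w$, unless the sign is $+$ and $1\le\nu\le8$. In that case it equals $x+x(w-4)^2/8w$. Integration by parts and stationary phase therefore give $\Phi_\pm=\Phi^0+e^{ix}\Phi^1$, where for all $a,A\ge0$
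$$(x\partial_x)^a\Phi^0\ll(x\nu)^{1/2}(1+x\nu)^{-A}m(x/\nu),\qquad(x\partial_x)^a\Phi^1\ll x^{-1/2}.\tag{42}$$
Moreover $\Phi^1=0$ unless the sign is $+$, $1\le\nu\le8$ and $x\ge1$. This proves (B), and it shows that $g_\nu$ is admissible in (17).

For (A) we split $g_\nu$ into smooth dyadic pieces. Let $g$ be supported on $x\asymp X$, with $(x\partial_x)^ag\ll_a1$. Then $\int g(x)e^{ixy}dx/x\ll(1+X|y|)^{-2}$. Insert the integrals defining $\mathcal B_t$, in which $|\cos2tv|\le e^{v/2}$. This gives
$$\int g\,\mathcal B_t\frac{dx}x\ll X^{-1/2}(1+X)^{-1/2}.\tag{43}$$
For the kernels (18) and $X\gg1$, the same argument gives
$$\int e^{ix}g\,\mathcal B_t\frac{dx}x\ll\int_0^\infty\frac{e^{v/2}\,dv}{(1+X(\cosh v-1))^2}+\int_0^\pi\frac{dv}{(1+X(1-\sin v))^2}\ll X^{-1/2}.\tag{44}$$

The kernels satisfy $\mathcal L_\pm\mathcal B_t=-4t^2\mathcal B_t$, where $\mathcal L_\pm=(x\partial_x)^2\pm x^2$ is self-adjoint for $dx/x$. The operator $\mathcal L_\pm$ sends $g$ to $(1+X)^2$ times a function of the same kind. The operator $\mathcal L_+$ sends $e^{ix}g$ to only $X$ times a function of the same kind, because the terms in $x^2$ cancel. So we may insert a factor $(1+|t|/(1+X))^{-A}$ on the right of (43), and a factor $(1+|t|^2/X)^{-A}$ on the right of (44).

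By (42), a dyadic piece of $e^{ix}\Phi^1$ now contributes $\ll X^{-1/2}\cdot X^{-1/2}\cdot X^{1+\epsilon}$ to the sum in (A). Such pieces occur only for $\nu_0\asymp1$, and they add up to $O(X_0^\epsilon)$.

A dyadic piece of $\Phi^0$ contributes
$$\ll\nu_0^{1/2}(1+X)^{3/2+\epsilon}(1+X\nu_0)^{-A}\,m(X/\nu_0).$$
For $\nu_0\le1$ this is $\ll m(X/\nu_0)$ if $X\le1$, and $\ll X_0^\epsilon X\nu_0(1+X\nu_0)^{-A}$ if $X>1$. For $\nu_0>1$ it is $\ll\nu_0^{-11/2}(X\nu_0)^3(1+X\nu_0)^{2-A}$. Summing over dyadic $X\ll X_0$ gives (A). □

## References

[BB] J. H. Bruinier and M. Bundschuh, On Borcherds products associated with lattices of prime discriminant, *Ramanujan J.* 7 (2003).

[BCL] S. Baluyot, V. Chandee and X. Li, Low-lying zeros of a large orthogonal family of automorphic $L$-functions, arXiv:2310.07606.

[BF] O. Balkanova and D. Frolenkov, Non-vanishing of symmetric square $L$-functions in the weight aspect, arXiv:2609.09942.

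[BH] C. Bushnell and G. Henniart, Calculs de facteurs epsilon de paires pour $GL_n$ sur un corps local I, *Bull. London Math. Soc.* 31 (1999).

[Bl] V. Blomer, On the central value of symmetric square $L$-functions, *Math. Z.* 260 (2008).

[Br] J. H. Bruinier, *Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors*, Lecture Notes in Math. 1780, Springer, 2002.

[BS] J. H. Bruinier and O. Stein, The Weil representation and Hecke operators for vector valued modular forms, *Math. Z.* 264 (2010).

[Dr] S. Drappeau, Sums of Kloosterman sums in arithmetic progressions, and the error term in the dispersion method, *Proc. London Math. Soc.* 114 (2017).

[GJ] S. Gelbart and H. Jacquet, A relation between automorphic representations of $GL(2)$ and $GL(3)$, *Ann. Sci. École Norm. Sup.* 11 (1978).

[Gu] A. Güloğlu, Low-lying zeros of symmetric power $L$-functions, *Int. Math. Res. Not.* (2005).

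[HJL] J. Hoffstein, J. Jung and M. Lee, Non-vanishing of symmetric cube $L$-functions, *J. London Math. Soc.* 107 (2023).

[HS] B. Huang and A. Södergren, The first moment of symmetric cube $L$-functions, arXiv:2611.32350.

[IK] H. Iwaniec and E. Kowalski, *Analytic number theory*, Amer. Math. Soc., 2004.

[ILS] H. Iwaniec, W. Luo and P. Sarnak, Low lying zeros of families of $L$-functions, *Publ. Math. IHÉS* 91 (2000).

[Kh] R. Khan, Non-vanishing of the symmetric square $L$-function at the central point, *Proc. London Math. Soc.* 100 (2010).

[Ki] H. Kim, Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$, *J. Amer. Math. Soc.* 16 (2003).

[KS] N. Katz and P. Sarnak, Zeroes of zeta functions and symmetry, *Bull. Amer. Math. Soc.* 36 (1999).

[KY] E. M. Kıral and M. Young, Kloosterman sums and Fourier coefficients of Eisenstein series, *Ramanujan J.* 49 (2019).

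[Li] X. Li, Upper bounds on $L$-functions at the edge of the critical strip, *Int. Math. Res. Not.* (2010).

[NT] J. Newton and J. Thorne, Symmetric power functoriality for holomorphic modular forms II, *Publ. Math. IHÉS* 134 (2021).

[RR] G. Ricotta and E. Royer, Statistics for low-lying zeros of symmetric power $L$-functions in the level aspect, *Forum Math.* 23 (2011).

[Ve] A. Venkatesh, "Beyond endoscopy" and special forms on $GL(2)$, *J. reine angew. Math.* 577 (2004).

[Yo] M. Young, Explicit calculations with Eisenstein series, *J. Number Theory* 199 (2019).

[Za] D. Zagier, Modular forms associated to real quadratic fields, *Invent. Math.* 30 (1975).
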